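\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SOTh}{\mathrm{SOT}\text{-}}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

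\title[Ghost projections and expanders]{Ghost projections, expanders, and operator norm localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the uniform Roe algebra of a uniformly locally finite space contains a noncompact ghost projection if and only if the space contains an expander. The same holds for Roe algebras and quasi-local algebras, and the space need not be metrizable. In particular, the two weak forms of the operator norm localization property introduced by Braga, Farah, and Vignati are equivalent. The proof finds a rank one projection of controlled locality below a quasi-local projection of any rank. As applications, we answer their question on rank one subprojections and prove the converse of a theorem of Ozawa on embeddings of products of matrix algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{SectionIntro}

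Let $X$ be a uniformly locally finite metric space and let $\cstu(X)$ be its uniform Roe algebra (see \S\ref{SectionPrelim} for the definitions). An operator in $\cstu(X)$ is a ghost if its matrix entries vanish at infinity. By the work of Roe and Willett \cite{RW14} and of Sako \cite{Sak14}, all ghosts are compact exactly when $X$ has property A, or equivalently the operator norm localization property (ONL). Ghost \emph{projections} are less well understood. The basic noncompact example is the Kazhdan projection of an expander, which lies behind the counterexamples to the coarse Baum--Connes conjecture in \cite{HLS02}. In this paper we prove that there are no noncompact ghost projections in the absence of expanders.

Two conditions on ghost projections arose in the study of rigidity of uniform Roe algebras. A subspace of $X$ is \emph{sparse} if it is a disjoint union of finite sets $X_n$ with $d(X_n,X_m)\to\infty$ as $n+m\to\infty$, $n\neq m$. A \emph{block projection} is a direct sum of projections on the spaces $\ell_2(X_n)$, for an infinite sequence of disjoint finite sets $X_n$. It is \emph{block-rank-one} if all the summands have rank one. The conditions, which come from \cite{BF21} and \cite{LSZ23} respectively, are the following.
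\begin{enumerate}
\item[(I)] For no sparse $X'\subseteq X$ does $\cstu(X')$ contain a noncompact ghost projection.
\item[(II)] No block-rank-one projection in $\cstu(X)$ is a ghost.
\end{enumerate}
Rigidity is now known without such hypotheses, for metric spaces by \cite{BBFKVW22} and for coarse spaces by \cite{Zha26a}. Conditions of this kind are still used in the theory of embeddings (\cite{BFV20,Zha26b}).

The main theorems of Braga, Farah, and Vignati \cite[Theorems 1.3 and 1.4]{BFV24} identify (I) with ONL for equi-approximable finite rank projections, and (II) with ONL for equi-approximable rank one projections. Their paper leaves open whether (II) implies (I), and whether (I) has a geometric description. For (II), a description in terms of measured asymptotic expanders is due to Li, \v Spakula, and Zhang \cite{LSZ23}.

The closest later results are due to Li, Zhang, and Zhu. They showed that a quasi-local block projection on a sparse space, whose blocks have \emph{bounded} nonzero rank, dominates a block-rank-one projection in the Roe algebra (\cite[Theorem B]{LZZ26a}). They also showed that quasi-local ghost projections are compact on sparse spaces which coarsely embed into Hilbert space, and that this does not characterize coarse embeddability (\cite[\S5]{LZZ26b}).

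Our main result settles both problems of \cite{BFV24}. It needs no assumption on ranks, block structure, or sparseness, and it covers the quasi-local algebra $\cstql(X)\supseteq\cstu(X)$.

\begin{definition}\label{DefIntro}
An \emph{expander in $X$} is a sequence $(Z_n)_n$ of disjoint finite subsets of $X$ with $|Z_n|\to\infty$ such that, for some $r>0$, joining the points of $Z_n$ at distance at most $r$ gives graphs with Cheeger constants bounded away from zero. Its \emph{Kazhdan projection} is the sum over $n$ of the projections onto the constant functions on $Z_n$.
\end{definition}

\begin{theorem}\label{ThmMainIntro}
For a uniformly locally finite metric space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ contains no expander.
\item $X$ satisfies \textup{(I)}.
\item $X$ satisfies \textup{(II)}.
\item Every ghost projection in $\cstu(X)$ is compact.
\item Every ghost projection in $\cstql(X)$ is compact.
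\item $X$ has ONL for equi-approximable projections of arbitrary rank.
\end{enumerate}
\end{theorem}

Theorem \ref{ThmMain} below extends this to Roe algebras and, apart from (2), to all uniformly locally finite coarse spaces. Condition (1) is a familiar one. It says that $X$ does not weakly contain an expander in the sense of Gromov, and for a connected graph of bounded degree it says that the separation profile is sublinear (Remark \ref{RemWeak}). It holds if $X$ coarsely embeds into $L_p$ for some $1\leq p<\infty$ (\cite{Mat97}), and it holds for the spaces of \cite{AT15}, which admit no such embedding.

The expander can in fact be found inside a given projection.

\begin{theorem}\label{ThmDomIntro}
Let $X$ be a uniformly locally finite metric space and let $p\in\cstql(X)$ be a noncompact ghost projection. Then there is $v\in\cstu(X)$ such that $v^*v$ is the Kazhdan projection of an expander in $X$ and $vv^*\leq p$.
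\end{theorem}

Both theorems come from one construction. Given a quasi-local projection $p$, we maximize the ratio
\[
\frac{\|\chi_Ap\|^2-1/2}{|A|}
\]
over finite sets $A\subseteq X$. (To make sure that a maximum exists, we count points with weights.) Let $\xi$ be a unit vector in the range of $p$ at which the norm of $\chi_Ap$ is attained. If $\xi$ had two substantial pieces far from each other, both would lie almost in the range of $p$, and one of them would give a larger ratio. So the measure $|\xi|^2$ is concentrated, with bounds independent of the rank of $p$, and a concentrated measure with small atoms lives mostly on an expander.

\subsection{Application to rank one subprojections}
The next theorem answers both parts of \cite[Question 6.1]{BFV24} affirmatively. The result of \cite{LZZ26a} quoted above gave the answer for block projections of bounded block rank on sparse spaces. Here the ranks may be unbounded or infinite, and the projections need not be orthogonal.

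\begin{theorem}\label{ThmQuestion}
Let $X$ be a uniformly locally finite metric space and let $(p_n)_n$ be nonzero projections such that $\SOTh\sum_{n\in M}p_n$ exists and lies in $\cstu(X)$ for each $M\subseteq\N$. Then there are rank one projections $q_n\leq p_n$ such that $\SOTh\sum_{n\in M}q_n\in\cstu(X)$ for each $M\subseteq\N$.
\end{theorem}

\subsection{Application to products of matrix algebras}
Ozawa proved that $\prod_n\M_n(\C)$ embeds into $\cstql(X)$ when $X$ contains an expander (\cite[Theorem B]{Oza25}). In the other direction, embeddings were ruled out in \cite{BBFVW} under additional assumptions. We show that Ozawa's condition is also necessary.

\begin{theorem}\label{ThmMatrix}
Let $X$ be a uniformly locally finite metric space. There is an injective $*$-homomorphism $\prod_n\M_n(\C)\to\cstql(X)$ if and only if $X$ contains an expander.
\end{theorem}

In view of the example in \cite{AGS12}, the failure of property A is thus not enough for such an embedding to exist, contrary to an expectation expressed in \cite{Oza25}.

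\subsection{A word on optimality}
One may hope to strengthen Theorem \ref{ThmDomIntro} so that the whole of $p$, and not only a subprojection, is built from Kazhdan projections. In \S\ref{SectionExample} we show that this fails, even in $\cstu(X)$ and even in the weak sense of ideals.

\begin{theorem}\label{ThmExample}
There are a uniformly locally finite metric space $X$ and a block ghost projection in $\cstu(X)$ which lies outside the closed ideal generated by the Kazhdan projections of all expanders in $X$.
\end{theorem}

\section{Preliminaries}\label{SectionPrelim}

\subsection{Basic definitions}
\subsubsection{Coarse spaces}
We refer to \cite[Chapter 2]{Roe03} for coarse spaces $(X,\cE)$. Every entourage is contained in a symmetric one which includes the diagonal, and \emph{we only use entourages of this form}. For $E\in\cE$ and $A\subseteq X$, let
\[
E[A]=\{x\in X\mid (x,y)\in E\text{ for some }y\in A\},\qquad N_E=\sup_{x\in X}|E[x]|,
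\]
where $E[x]=E[\{x\}]$. We write $E^m$ for the $m$-fold composition of $E$, with $E^0$ the diagonal. Sets $A$ and $B$ are \emph{$E$-separated} if $B\cap E[A]=\emptyset$. The space is \emph{uniformly locally finite} (\emph{u.l.f.}) if $N_E<\infty$ for all $E\in\cE$. In a metric space it suffices to consider the entourages $\{(x,y)\mid d(x,y)\leq r\}$, and we then write $r$ in place of $E$.

For the rest of \S\S\ref{SectionPrelim}--\ref{SectionGhost}, $(X,\cE)$ is a u.l.f.\ coarse space and $H$ is a nonzero Hilbert space.

\subsubsection{Roe algebras and quasi-local algebras}
For $A\subseteq X$, let $\chi_A$ be the projection of $\ell_2(X,H)$ onto $\ell_2(A,H)$, and let $\chi_x=\chi_{\{x\}}$. The \emph{support} of an operator $a$ is $\supp(a)=\{(x,y)\mid\chi_xa\chi_y\neq0\}$. We call $a$ \emph{locally compact} if $\chi_Aa$ and $a\chi_A$ are compact for all finite $A$. Given $\eps>0$ and $E\in\cE$, we say that $a$ is
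\begin{itemize}
\item \emph{$\eps$-$E$-approximable} if $\|a-b\|\leq\eps$ for some $b$ with $\supp(b)\subseteq E$, and
\item \emph{$\eps$-$E$-quasi-local} if $\|\chi_Aa\chi_B\|\leq\eps$ whenever $A$ and $B$ are $E$-separated.
\end{itemize}
The first property implies the second. A family is \emph{equi-approximable} (respectively, \emph{equi-quasi-local}) if for each $\eps>0$ there is $E\in\cE$ such that all its members are $\eps$-$E$-approximable (respectively, $\eps$-$E$-quasi-local).

The \emph{Roe algebra} $\cst(X,H)$ is the norm closure of the locally compact operators supported in an entourage. The \emph{quasi-local algebra} $\cstql(X,H)$ consists of the locally compact $a$ for which $\{a\}$ is equi-quasi-local. For $H=\C$ these algebras are denoted by $\cstu(X)$ and $\cstql(X)$. We fix a unit vector $e\in H$ and identify $\ell_2(X)$ with $\ell_2(X,\C e)$, so that
\[
\cstu(X)\subseteq\cst(X,H)\subseteq\cstql(X,H).
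\]

\subsection{Ghosts and ONL}
An operator $a$ is a \emph{ghost} if for each $\eps>0$ there is a finite $D\subseteq X$ with $\|\chi_xa\chi_y\|\leq\eps$ for all $x,y\notin D$. If $p$ is a ghost projection, then $\|\chi_xp\|^2=\|\chi_xp\chi_x\|$ tends to zero at infinity.

As in \cite{BFV24}, an operator $a$ is \emph{$(\eps,E)$-normed} if $\|a\chi_A\|\geq(1-\eps)\|a\|$ for some $A$ with $A\times A\subseteq E$. The space $X$ has \emph{ONL for} a given class of operators if, for each $\eps>0$ and each equi-approximable family in $\cstu(X)$ drawn from that class, there is $E\in\cE$ such that all members of the family are $(\eps,E)$-normed.

\subsection{Expanders and concentrated measures}
Given $E\in\cE$, we view subsets of $X$ as graphs in which distinct points $x,y$ are adjacent when $(x,y)\in E$. A nonempty finite $Z\subseteq X$ is \emph{$(E,h)$-expanding} if each $B\subseteq Z$ with $|B|\leq|Z|/2$ is joined to $Z\setminus B$ by at least $h|B|$ edges. An \emph{expander in $X$} is a sequence of disjoint sets $Z_n$ with $|Z_n|\to\infty$ which are $(E,h)$-expanding for a fixed $E\in\cE$ and a fixed $h>0$. This extends Definition \ref{DefIntro}.

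Let $\zeta_Z=|Z|^{-1/2}\sum_{x\in Z}\delta_x$ and let $K_Z$ be the projection onto $\C\zeta_Z$. The Kazhdan projection of $(Z_n)_n$ is $\SOTh\sum_nK_{Z_n}$. The following is standard.

\begin{lemma}\label{LemmaKazhdan}
Given $E\in\cE$ and $h,\eps>0$, there is $m$ such that, for each $(E,h)$-expanding $Z$, the projection $K_Z$ is within $\eps$ of an operator on $\ell_2(Z)$ supported in $E^m$. Hence the Kazhdan projection of an expander in $X$ is a block-rank-one ghost projection in $\cstu(X)$.
\end{lemma}

\begin{proof}
Assume $h\leq1$, let $N=N_E$, and let $\Lambda$ be the Laplacian of the graph $Z$. By the discrete Cheeger inequality (\cite{Moh89}), the kernel of $\Lambda$ is $\C\zeta_Z$ and its other eigenvalues lie in $[h^2/2N,2N]$. So $(1-\Lambda/2N)^m$ is within $(1-h^2/4N^2)^m$ of $K_Z$. For the last assertion, take direct sums and note that the nonzero entries of $K_Z$ equal $1/|Z|$.
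\end{proof}

By a \emph{measure} we mean a function $\mu\colon X\to[0,1]$ of sum $1$, and we write $\mu(B)=\sum_{x\in B}\mu(x)$. A unit vector $\xi\in\ell_2(X,H)$ defines the measure $\mu_\xi(B)=\|\chi_B\xi\|^2$. We write $q_\xi$ for the projection onto $\C\xi$.

\begin{definition}
A measure $\mu$ is \emph{$(\delta,F)$-concentrated} if $\min\{\mu(B),\mu(B')\}\leq\delta$ for all $F$-separated sets $B$ and $B'$. A set $\Xi$ of unit vectors is \emph{equi-concentrated} if for each $\delta>0$ there is $F\in\cE$ such that $\mu_\xi$ is $(\delta,F)$-concentrated for all $\xi\in\Xi$.
\end{definition}

This is a form of the measured asymptotic expansion of \cite{LSZ23}. The next two lemmas are variants of results in \cite{KLVZ21,LSZ23} (see also \cite{ZZ26}), and the use of a maximal non-expanding set is taken from there. We include proofs because we need unweighted expanders and arbitrary coarse spaces.

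\begin{lemma}\label{LemmaCore}
Let $0<\delta\leq1/20$, let $F\in\cE$, and let $L=4N_F^2/\delta$. If $\mu$ is $(\delta,F)$-concentrated, then there is an $(F,1/4L)$-expanding set $Z$ such that $\mu(Z)\geq1-4\delta$ and $0<\mu(x)\leq L\mu(z)$ for all $x,z\in Z$.
\end{lemma}

\begin{proof}
Let $N=N_F$. Choose $t>0$ such that both $B_+=\{x\mid\mu(x)\geq t\}$ and $B_-=\{x\mid\mu(x)\leq t\}$ have measure at least $1/2$. The set $F[B_+]$ has at most $N/t$ points, and its complement has measure at most $\delta$. So the points of mass less than $\delta t/N$ have total mass at most $2\delta$.

Let $T=\{x\mid\mu(x)>4Nt\}$. Then $|F[T]|\leq1/4t$, so $\mu(B_-\setminus F[T])\geq1/4>\delta$, and therefore $\mu(T)\leq\delta$. Thus the finite set
\[
Y=\{x\in X\mid\delta t/N\leq\mu(x)\leq4Nt\}
\]
has measure at least $1-3\delta$, and the masses of its points differ by a factor of at most $L$.

For $B\subseteq Y$, put $\partial B=(Y\cap F[B])\setminus B$. Let $D$ be maximal among the subsets of $Y$ with $\mu(D)\leq1/3$ and $\mu(\partial D)\leq\mu(D)/4$; the empty set is one such subset. As $\mu(Y\setminus F[D])\geq1-3\delta-5/12>\delta$, we have $\mu(D)\leq\delta$. So $Z=Y\setminus D$ satisfies $\mu(Z)\geq1-4\delta\geq4/5$. We claim that
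\begin{equation}\label{EqExp}
\mu(Z\cap\partial B)\geq\mu(B)/4\quad\text{whenever }\emptyset\neq B\subseteq Z\text{ and }\mu(B)\leq\mu(Z)/2.
\end{equation}
If $\mu(B)\leq1/4$, then $\mu(B\cup D)\leq1/3$, and maximality gives
\[
\mu(B)/4+\mu(D)/4<\mu(\partial(B\cup D))\leq\mu(Z\cap\partial B)+\mu(D)/4.
\]
If $\mu(B)>1/4$, then $\mu(Z\setminus F[B])\leq\delta$, and so $\mu(Z\cap\partial B)\geq\mu(Z)/2-\delta>1/4$. This proves \eqref{EqExp}.

Finally, let $\emptyset\neq B\subseteq Z$ with $|B|\leq|Z|/2$. One of the sets $B$ and $Z\setminus B$, call it $B'$, has measure at most $\mu(Z)/2$. By \eqref{EqExp}, the number of edges between the two sets is at least $|Z\cap\partial B'|\geq|B'|/4L\geq|B|/4L$.
\end{proof}

\begin{lemma}\label{LemmaRankOne}
If $\Xi$ is equi-concentrated, then $\{q_\xi\mid\xi\in\Xi\}$ is equi-approximable, and the approximants can be taken to have finite rank.
\end{lemma}

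\begin{proof}
Fix $0<\delta\leq1/20$, and $F$ such that $\mu_\xi$ is $(\delta,F)$-concentrated for all $\xi\in\Xi$. Given $\xi\in\Xi$, let $L$ and $Z$ be as in Lemma \ref{LemmaCore}. Let $g$ be the diagonal operator whose entry at $x\in Z$ is $|Z|^{1/2}\langle\,\cdot\,,e\rangle\xi(x)$ and whose other entries vanish. Then $\|g\|^2\leq L$ and $g\zeta_Z=\chi_Z\xi$. Hence
\[
\|q_\xi-gK_Zg^*\|=\|q_\xi-\chi_Zq_\xi\chi_Z\|\leq2\|\xi-\chi_Z\xi\|\leq4\sqrt\delta.
\]
By Lemma \ref{LemmaKazhdan} with $\eps=\delta/L$, the operator $gK_Zg^*$ is within $\delta$ of a finite rank operator supported in $F^m$, where $m$ depends only on $\delta$ and $F$.
\end{proof}

\begin{lemma}\label{LemmaSmallAtoms}
Let $F\in\cE$. If $X$ carries $(1/40,F)$-concentrated measures $\mu$ with $\max_x\mu(x)$ arbitrarily small, then $X$ contains an expander.
\end{lemma}

\begin{proof}
Suppose that $Z_1,\dots,Z_{n-1}$ have been chosen, and let $D$ be their union. Pick $\mu$ as in the statement with $\mu(D)\leq1/2$ and $\max_x\mu(x)\leq1/4n$. The normalized restriction $\nu$ of $\mu$ to $X\setminus D$ satisfies $\nu\leq2\mu$, so it is $(1/20,F)$-concentrated. Let $Z_n$ be given by Lemma \ref{LemmaCore} for $\nu$. It is disjoint from $D$, it has at least $n$ points, and its expansion constant does not depend on $n$.
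\end{proof}

\begin{remark}\label{RemWeak}
The space $X$ \emph{weakly contains} an expander if there are bounded degree expander graphs $\Gamma_n$, an entourage $E$, and maps $f_n\colon\Gamma_n\to X$ which send edges into $E$ and satisfy $\max_x|f_n^{-1}(x)|/|\Gamma_n|\to0$. Two subsets of $\Gamma_n$ of density more than $1/40$ are at a distance bounded independently of $n$. So Lemma \ref{LemmaSmallAtoms} applies to the images of the uniform measures, and $X$ contains an expander. The converse is clear.

For a connected graph of bounded degree, containing no expander is also equivalent to having sublinear separation profile. This follows from \cite[Theorem 1.3]{Hum17} and the quasi-isometry invariance of the profile (\cite{BST12}).
\end{remark}

\section{Rank one subprojections of quasi-local projections}\label{SectionSub}

This section is devoted to the following theorem, from which Theorems \ref{ThmMainIntro}--\ref{ThmMatrix} will be deduced.

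\begin{theorem}\label{ThmSub}
Let $\cP\subseteq\cstql(X,H)$ be an equi-quasi-local family of nonzero projections. There is an equi-concentrated set $\Xi$ of unit vectors such that the following hold for each $p\in\cP$.
\begin{enumerate}
\item\label{ItemSub1} $\Xi\cap\ran(p)\neq\emptyset$.
\item\label{ItemSub2} If $p$ has infinite rank, $D\subseteq X$ is finite, and $\delta>0$, then $\mu_\xi(D)\leq\delta$ for some $\xi\in\Xi\cap\ran(p)$.
\end{enumerate}
In particular, there is an equi-approximable family $(q_p)_{p\in\cP}$ of rank one projections with $q_p\leq p$.
\end{theorem}

We need two lemmas. The first is a routine pigeonhole argument, showing that a vector in the range of a quasi-local projection can be cut near any set without moving far from the range.

\begin{definition}
An entourage $F$ is \emph{$\eps$-cutting} for a projection $p$ if for every unit vector $\xi\in\ran(p)$ and every $B\subseteq X$ there is a set $S$ with
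\[
B\subseteq S\subseteq F[B]\quad\text{and}\quad\|(1-p)\chi_S\xi\|\leq\eps.
\]
\end{definition}

\begin{lemma}\label{LemmaCut}
If a projection $p$ is $\eps$-$E$-quasi-local and $m\geq1$, then $E^{2m}$ is $(2\eps+2m^{-1/2})$-cutting for $p$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $B$. The sets $R_j=E^{2j+2}[B]\setminus E^{2j}[B]$, for $0\leq j<m$, are disjoint, so $\|\chi_{R_j}\xi\|\leq m^{-1/2}$ for some $j$. Let $S=E^{2j+1}[B]$ and $S'=X\setminus S$. Since $p\xi=\xi$,
\[
(1-p)\chi_S\xi=\chi_Sp\chi_{S'}\xi-\chi_{S'}p\chi_S\xi.
\]
The set $S'\setminus R_j$ is $E$-separated from $S$, and $S\setminus R_j$ is $E$-separated from $S'$. So each term on the right has norm at most $\eps+m^{-1/2}$.
\end{proof}

The second lemma is the main step. For $w\colon Y\to(0,\infty)$ we write $w(A)=\sum_{x\in A}w(x)$, and we call $w$ \emph{proper} if $\{x\in Y\mid w(x)\leq t\}$ is finite for all $t$.

\begin{lemma}\label{LemmaMax}
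Let $p\in\cstql(X,H)$ be a projection and let $E_0$ be $1/4$-cutting for $p$. Let $Y\subseteq X$ satisfy $E_0[Y]=Y$ and $\|\chi_Yp\|^2>1/2$. Let $w\colon Y\to(0,\infty)$ be proper, and suppose that $w(E_0[A])\leq Cw(A)$ for all finite $A\subseteq Y$. Put
\[
\tau=\sup\Big\{\frac{\|\chi_Ap\|^2-1/2}{w(A)}\ \Big|\ A\subseteq Y\text{ finite and nonempty}\Big\}.
\]
Then $0<\tau<\infty$, and there are a finite $A\subseteq Y$ and a unit vector $\xi\in\ran(p)$ such that
\begin{enumerate}
\item\label{ItemMax1} $\mu_\xi(A)=1/2+\tau w(A)>1/2$, and
\item\label{ItemMax2} $\mu_\xi$ is $(16C\eps,F)$-concentrated whenever $F$ is $\eps$-cutting for $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\|\chi_Yp\|^2>1/2$, some finite set gives a ratio $\tau_0>0$. Any set whose ratio is at least $\tau_0$ has weight at most $1/(2\tau_0)$, and there are only finitely many such sets. So the supremum is attained at some $A$. The operator $\chi_Ap$ is compact, so it attains its norm at a unit vector $\xi\in\ran(p)$. This gives \eqref{ItemMax1}. By the definition of $\tau$,
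\begin{equation}\label{EqMax}
\|\chi_{A'}p\|^2\leq1/2+\tau w(A')\quad\text{for all finite }A'\subseteq Y.
\end{equation}

\begin{claim}\label{ClaimLower}
$\tau w(A)\geq1/(4C)$.
\end{claim}

\begin{proof}
Choose $S$ with $A\subseteq S\subseteq E_0[A]$ and $\|(1-p)\chi_S\xi\|\leq1/4$. The vector $\eta=\chi_S\xi$ satisfies $\|\eta\|^2\geq1/2$, so
\[
\|\chi_Sp\|^2=\|p\chi_S\|^2\geq\frac{\|p\eta\|^2}{\|\eta\|^2}=1-\frac{\|(1-p)\eta\|^2}{\|\eta\|^2}\geq\frac78.
\]
By \eqref{EqMax}, $1/4\leq\tau w(S)\leq C\tau w(A)$.
\end{proof}

Now let $F$ be $\eps$-cutting for $p$, and let $B_1$ and $B_2$ be $F$-separated. Choose $S_1$ with $B_1\subseteq S_1\subseteq F[B_1]$ and $\|(1-p)\chi_{S_1}\xi\|\leq\eps$. Then $S_2=X\setminus S_1$ contains $B_2$. For $i=1,2$, put
\[
\xi_i=\chi_{S_i}\xi,\qquad t_i=\|\xi_i\|^2,\qquad A_i=A\cap S_i.
\]
We have $t_1+t_2=1$. Since $(1-p)\xi_2=-(1-p)\xi_1$, we also have $\|\xi_i-p\xi_i\|\leq\eps$ for both $i$. All these vectors have norm at most $1$, so \eqref{EqMax} gives
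\[
\mu_\xi(A_i)=\|\chi_{A_i}\xi_i\|^2\leq\|\chi_{A_i}p\xi_i\|^2+2\eps\leq\big(1/2+\tau w(A_i)\big)t_i+2\eps.
\]
Adding the two inequalities and using \eqref{ItemMax1}, we get
\[
1/2+\tau w(A)\leq1/2+\tau w(A)\max\{t_1,t_2\}+4\eps.
\]
That is, $\tau w(A)\min\{t_1,t_2\}\leq4\eps$. By Claim \ref{ClaimLower}, $\min\{t_1,t_2\}\leq16C\eps$. As $\mu_\xi(B_i)\leq t_i$, this proves \eqref{ItemMax2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSub}]
By Lemma \ref{LemmaCut}, for each $j\geq1$ there is an entourage $F_j$ which is $1/j$-cutting for all $p\in\cP$. Let $E_0=F_4$, $N=N_{E_0}$, and $C=2N^2$. Let $\Xi$ be the set of all unit vectors $\xi$ such that $\mu_\xi$ is $(16C/j,F_j)$-concentrated for every $j$. This set is equi-concentrated, and it contains every vector produced by Lemma \ref{LemmaMax} for a member of $\cP$ with these $E_0$ and $C$.

We first construct weights. Let $Y$ be a nonempty countable set with $E_0[Y]=Y$, viewed as a graph by means of $E_0$. List its connected components as $Y_1,Y_2,\dots$, pick $y_i\in Y_i$, and set
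\[
u(x)=2^{-i}(2N)^{-\ell(x)}\quad\text{for }x\in Y_i,
\]
where $\ell(x)$ is the path distance from $x$ to $y_i$. At most $N^r$ points of $Y_i$ have $\ell(x)=r$, so $u$ is summable. Hence $w_\theta=u+\theta/u$ is proper for every $\theta>0$. The values of $w_\theta$ at adjacent points differ by a factor of at most $2N$, so $w_\theta(E_0[A])\leq Cw_\theta(A)$ for all finite $A\subseteq Y$. Note also that every countable subset of $X$ is contained in such a set $Y$.

\eqref{ItemSub1}: Choose $Y$ containing the support of a unit vector in $\ran(p)$, and apply Lemma \ref{LemmaMax} with $w=w_1$.

\eqref{ItemSub2}: We may assume that $\delta<1/2$ and $D\neq\emptyset$. Choose $F$ such that $\mu_\xi$ is $(\delta,F)$-concentrated for all $\xi\in\Xi$. Let $(\eta_j)_j$ be an infinite orthonormal sequence in $\ran(p)$, and choose $Y$ containing $F[D]$ and the supports of all $\eta_j$. Let $m>0$ be the minimum of $u$ on $F[D]$, and pick a finite $D'\subseteq Y$ with $u(Y\setminus D')<m/2$.

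Since $\chi_{D'}p$ is compact, $\|\chi_{D'}\eta_j\|\to0$. So there is a finite $A'\subseteq Y\setminus D'$ with $\|\chi_{A'}p\|^2\geq3/4$. Fix $\theta$ so small that $w=w_\theta$ satisfies $w(A')<m/2$, and let $\tau$, $A$, and $\xi$ be given by Lemma \ref{LemmaMax}. The set $A'$ shows that $\tau>1/(2m)$. Since $\tau w(A)\leq1/2$, we get $w(A)<m$, and so $A$ is disjoint from $F[D]$. As $\mu_\xi(A)>1/2>\delta$, it follows that $\mu_\xi(D)\leq\delta$.

The last assertion follows from \eqref{ItemSub1} and Lemma \ref{LemmaRankOne}.
\end{proof}

\section{Ghost projections and ONL}\label{SectionGhost}

Theorems \ref{ThmMainIntro} and \ref{ThmDomIntro} are special cases of the next two results. Recall that $X$ is any u.l.f.\ coarse space and $H$ is any nonzero Hilbert space.

\begin{theorem}\label{ThmMain}
The following are equivalent:
\begin{enumerate}
\item\label{M1} $X$ contains no expander.
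\item\label{M2} Every ghost projection in $\cstql(X,H)$ is compact.
\item\label{M3} Every ghost projection in $\cst(X,H)$ is compact.
\item\label{M4} Every ghost projection in $\cstu(X)$ is compact.
\item\label{M5} No block-rank-one projection in $\cstu(X)$ is a ghost.
\item\label{M6} For each $\eps>0$ and each equi-quasi-local family of projections in $\cstql(X,H)$, there is $E\in\cE$ such that all members of the family are $(\eps,E)$-normed.
\item\label{M7} $X$ has ONL for projections.
\item\label{M8} $X$ has ONL for rank one projections.
\end{enumerate}
If $X$ is a metric space, these conditions are also equivalent to \textup{(I)}.
\end{theorem}

Compactness of block ghost projections lies between \eqref{M4} and \eqref{M5}, and ONL for finite rank projections lies between \eqref{M7} and \eqref{M8}. So Theorem \ref{ThmMain} contains \cite[Theorems 1.3 and 1.4]{BFV24}. It also supplies, for nonmetrizable spaces, the converses of the implications in \cite[Theorems 3.1 and 3.2]{BFV24}.

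\begin{theorem}\label{ThmDom}
If $p\in\cstql(X,H)$ is a noncompact ghost projection, then there is $v\in\cst(X,H)$ such that $v^*v$ is the Kazhdan projection of an expander in $X$ and $vv^*\leq p$.
\end{theorem}

\begin{proof}
Let $\Xi$ be given by Theorem \ref{ThmSub} for $\cP=\{p\}$. We choose $\xi_n\in\Xi\cap\ran(p)$ and disjoint finite sets $X_n$, for $n\geq1$, recursively. Let $D_n$ be the union of $X_1,\dots,X_{n-1}$ and the finite set $\{x\mid\|\chi_xp\|^2>1/n\}$. By Theorem \ref{ThmSub}\eqref{ItemSub2}, there is $\xi_n\in\Xi\cap\ran(p)$ with $\mu_{\xi_n}(D_n)<4^{-n-2}$. Then pick a finite $X_n\subseteq X\setminus D_n$ with $\mu_{\xi_n}(X\setminus X_n)<4^{-n-2}$.

Let $\eta_n=\chi_{X_n}\xi_n/\|\chi_{X_n}\xi_n\|$. We have
\[
\|\xi_n-\eta_n\|\leq2^{-n-1},\qquad\mu_{\eta_n}\leq2\mu_{\xi_n},\qquad\max_x\mu_{\eta_n}(x)\leq2/n.
\]
In particular, $\{\eta_n\mid n\geq1\}$ is equi-concentrated. Compressing the approximants of Lemma \ref{LemmaRankOne} to the disjoint sets $X_n$ and summing them, we see that $q=\SOTh\sum_nq_{\eta_n}$ belongs to $\cst(X,H)$.

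Apply Lemma \ref{LemmaCore} to each $\mu_{\eta_n}$, with $\delta=1/20$ and a common $F$. We obtain $(F,1/4L)$-expanding sets $Z_n\subseteq X_n$ with $\mu_{\eta_n}(Z_n)\geq4/5$, and hence with $|Z_n|\geq2n/5$. So $(Z_n)_n$ is an expander in $X$. Let $K$ be its Kazhdan projection.

As in the proof of Lemma \ref{LemmaRankOne}, there is a diagonal operator $g$, with entries of rank at most one and with $\|g\|\leq\frac54\sqrt L$, such that $g\zeta_{Z_n}=\chi_{Z_n}\eta_n/\mu_{\eta_n}(Z_n)$ for all $n$. Therefore
\[
u=qgK=\SOTh\sum_n\langle\,\cdot\,,\zeta_{Z_n}\rangle\eta_n
\]
belongs to $\cst(X,H)$, and $u^*u=K$. Now let
\[
a=u+\sum_n\langle\,\cdot\,,\zeta_{Z_n}\rangle(\xi_n-\eta_n).
\]
The series converges in norm, and $\|a-u\|\leq1/2$. Its terms lie in $\cst(X,H)$, because $\langle\,\cdot\,,\zeta_{Z_n}\rangle\eta_n=u\chi_{X_n}$, while $\langle\,\cdot\,,\zeta_{Z_n}\rangle\xi_n$ is a scalar multiple of $q_{\xi_n}u\chi_{X_n}$. Thus $a\in\cst(X,H)$.

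We have $a=aK$, and $a=pa$ since $a\zeta_{Z_n}=\xi_n$. Moreover, $a$ is bounded below by $1/2$ on $\ran(K)$, so $a^*a$ is invertible in $K\cst(X,H)K$. The operator $v=a(a^*a)^{-1/2}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The implication \eqref{M1}$\Rightarrow$\eqref{M2} follows from Theorem \ref{ThmDom}. The implications \eqref{M2}$\Rightarrow$\eqref{M3}$\Rightarrow$\eqref{M4}$\Rightarrow$\eqref{M5} and \eqref{M6}$\Rightarrow$\eqref{M7}$\Rightarrow$\eqref{M8} are immediate, and \eqref{M5}$\Rightarrow$\eqref{M1} follows from Lemma \ref{LemmaKazhdan}.

\eqref{M1}$\Rightarrow$\eqref{M6}: Let $\cP$ be the family. We may assume that $0\notin\cP$ and $\eps<1$. Let $\Xi$ be given by Theorem \ref{ThmSub}. By Lemma \ref{LemmaSmallAtoms},
\[
c=\inf_{\xi\in\Xi}\max_{x\in X}\mu_\xi(x)>0.
\]
Fix $0<\delta<\min\{c,\eps\}$, and $F$ such that $\mu_\xi$ is $(\delta,F)$-concentrated for all $\xi\in\Xi$. Given $p\in\cP$, pick $\xi\in\Xi\cap\ran(p)$ and $x$ with $\mu_\xi(x)>\delta$. Then $\|p\chi_{F[x]}\|^2\geq\mu_\xi(F[x])\geq1-\delta$. So $p$ is $(\eps,F^2)$-normed.

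\eqref{M8}$\Rightarrow$\eqref{M1}: If $(Z_n)_n$ is an expander in $X$, then $(K_{Z_n})_n$ is equi-approximable by Lemma \ref{LemmaKazhdan}. But $\|K_{Z_n}\chi_A\|^2\leq N_E/|Z_n|$ whenever $A\times A\subseteq E$, so \eqref{M8} fails.

Finally, let $X$ be a metric space. Clearly \eqref{M4} implies (I). If $X$ contains an expander, then some subsequence of it has sparse union, since balls are finite. The Kazhdan projection of that subsequence shows that (I) fails.
\end{proof}

\section{Applications: subprojections and matrix algebras}\label{SectionApp}

In this section we prove Theorems \ref{ThmQuestion} and \ref{ThmMatrix}, so $X$ is a u.l.f.\ metric space and $H=\C$. The $\eps$-$r$-approximable operators form a closed set in the weak operator topology (WOT), being the sum of a closed subspace and a compact ball. The $\eps$-$r$-quasi-local operators also form a WOT-closed set. We use the following version of the Baire category argument of \cite[Lemma 4.9]{BF21}.

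\begin{lemma}\label{LemmaBaire}
Let $(S_n)_n$ be norm compact sets of operators, each containing $0$. Suppose that $(a_n)_n\mapsto\SOTh\sum_na_n$ is a well defined WOT-continuous map on $\prod_nS_n$. If its range is contained in $\cstu(X)$, then the range is equi-approximable. If its range is contained in $\cstql(X)$, then the range is equi-quasi-local.
\end{lemma}

\begin{proof}
We prove the first assertion; the proof of the second is the same. Fix $\eps>0$. By the Baire category theorem, there is $r\in\N$ such that the sum is $\eps$-$r$-approximable on a nonempty open subset of $\prod_nS_n$. So there are $m$ and $a_1,\dots,a_m$ such that $a_1+\dots+a_m+\sum_{n>m}b_n$ is $\eps$-$r$-approximable for all choices of $b_n\in S_n$. Subtracting the case in which all $b_n$ vanish, we see that all tails $\sum_{n>m}b_n$ are $2\eps$-$r$-approximable. The set $S_1+\dots+S_m$ is a norm compact subset of $\cstu(X)$, so it is equi-approximable. The lemma follows.
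\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuestion}]
Write $p_M=\SOTh\sum_{n\in M}p_n$ and $\kappa=\|p_\N\|\geq1$. The map $M\mapsto p_M$ is WOT-continuous, since $0\leq p_{M\cap(m,\infty)}\leq p_{\N\cap(m,\infty)}$ and the right side tends strongly to $0$. By Lemma \ref{LemmaBaire}, the family $(p_M)_{M\subseteq\N}$ is equi-approximable. So Theorem \ref{ThmSub} gives an equi-approximable sequence of rank one projections $q_n\leq p_n$. The sums $q_M=\SOTh\sum_{n\in M}q_n$ exist because their partial sums are dominated by $p_\N$.

Fix $\eps\in(0,1)$, and $r$ such that all $p_M$ and all $q_n$ are $\eps$-$r$-approximable. We show that each $q_M$ is $17\kappa\eps$-$3r$-approximable. By WOT-closedness, we may assume that $M$ is finite.

Give $\Omega=\{-1,1\}^M$ the uniform probability measure. The coordinate functions $\rho_n(z)=z_n$ are orthonormal in $L_2(\Omega)$; let $e_n$ be the projection onto $\C\rho_n$. Define $V\colon\ell_2(X)\to\ell_2(X)\otimes L_2(\Omega)$ by
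\[
V\xi=\sum_{n\in M}p_n\xi\otimes\rho_n,\quad\text{that is,}\quad(V\xi)(z)=\sum_{n\in M}z_np_n\xi.
\]
Then $\|V\|^2=\|p_M\|\leq\kappa$. Each $\sum_{n\in M}z_np_n$ is a difference of two operators of the form $p_{M'}$, so it is within $2\eps$ of an operator $b(z)$ of propagation at most $r$. Setting $(W\xi)(z)=b(z)\xi$, we get $\|V-W\|\leq2\eps$.

Choose $c_n$ of propagation at most $r$ with $\|q_n-c_n\|\leq\eps$, and let
\[
Q=\sum_{n\in M}q_n\otimes e_n,\qquad R=\sum_{n\in M}c_n\otimes e_n.
\]
Then $\|Q\|\leq1$, $\|Q-R\|\leq\eps$, and $V^*QV=\sum_{n\in M}p_nq_np_n=q_M$. The operator $W^*RW$ has propagation at most $3r$, and
\begin{align*}
\|V^*QV-W^*RW\|&\leq\|V-W\|\|V\|+\|W\|\|Q-R\|\|V\|\\
&\qquad+\|W\|\|R\|\|V-W\|\leq17\kappa\eps.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMatrix}]
Suppose that $(Z_n)_n$ is an expander in $X$, and let $Z$ be the coarse disjoint union of the corresponding graphs. The inclusion $Z\to X$ is coarse and injective, so $\cstql(Z)\subseteq\cstql(X)$. By \cite[Theorem B]{Oza25}, the product $\prod_n\M_n(\C)$ embeds into $\cstql(Z)$.

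Conversely, let $\pi\colon\prod_n\M_n(\C)\to\cstql(X)$ be an embedding. We first restrict to a subproduct on which $\pi$ is normal, by a standard argument (cf.\ \cite{BBFVW}). For $J\subseteq\N$, let $1_J$ be the unit of $\prod_{n\in J}\M_n(\C)$. The projection $s=\SOTh\sum_n\pi(1_{\{n\}})$ commutes with the range of $\pi$. The projections $(1-s)\pi(1_J)$ and $(1-s)\pi(1_{J'})$ are orthogonal whenever $J\cap J'$ is finite. There is an uncountable almost disjoint family of infinite subsets of $\N$, and $\ell_2(X)$ is separable, so $(1-s)\pi(1_J)=0$ for some infinite $J$. It follows that
\[
\pi((a_n)_n)=\SOTh\sum_{n\in J}\pi(a_n)\quad\text{for all }(a_n)_n\in\prod_{n\in J}\M_n(\C).
\]
By Lemma \ref{LemmaBaire}, the images of the unit balls of $\M_n(\C)$, for $n\in J$, together form an equi-quasi-local family.

Assume towards a contradiction that $X$ contains no expander. Let $e^n_{ij}$ be the matrix units of $\M_n(\C)$. By Theorem \ref{ThmMain}\eqref{M6} and uniform local finiteness, there are $c>0$ and points $x_n$ with $\|\pi(e^n_{11})\delta_{x_n}\|\geq c$ for all $n\in J$. Choose $r$ such that $\pi(e^n_{i1})$ is $(c/2)$-$r$-quasi-local for all $n\in J$ and $i\leq n$.

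Fix $n\in J$ and let $B$ be the closed ball of radius $r$ around $x_n$. The vectors $\eta_i=\pi(e^n_{i1})\delta_{x_n}$, for $i\leq n$, are orthogonal, their norms lie in $[c,1]$, and $\|\chi_{X\setminus B}\eta_i\|\leq c/2$. By Bessel's inequality,
\[
\frac{3c^2n}{4}\leq\sum_{i\leq n}\|\chi_B\eta_i\|^2=\sum_{y\in B}\sum_{i\leq n}|\langle\eta_i,\delta_y\rangle|^2\leq|B|\leq N_r.
\]
This is impossible for large $n\in J$.
\end{proof}

\section{Do expanders generate all ghost projections?}\label{SectionExample}

We now prove Theorem \ref{ThmExample}. The projection will be the one onto the linear functions on the discrete cubes, and the space will be a sparse random model of the noise operator. The idea of using a noise operator to approximate such a projection, and that of sparsifying by the next theorem, both appear in Nishikawa's work on the universal Roe algebra \cite{Nis26}.

\begin{theorem}[Kyng, Luh, and Song \cite{KLS20}]\label{ThmKLS}
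Let $\beta_1,\dots,\beta_m$ be independent finitely supported real random variables, let $u_1,\dots,u_m$ be vectors in a finite dimensional Hilbert space, and let $\sigma^2=\|\sum_i\Var(\beta_i)(u_iu_i^*)^2\|$. There are numbers $b_i$ in the support of $\beta_i$ such that $\|\sum_i(\mathbb E\beta_i-b_i)u_iu_i^*\|\leq4\sigma$.
\end{theorem}

Let $X_n=\{-1,1\}^n$, and write $\hat x=x/\sqrt n\in\C^n$ for $x\in X_n$. The noise operator on $\ell_2(X_n)$ has entries
\[
T_n(x,y)=\prod_{i\leq n}\frac{2+x_iy_i}{4}.
\]
Its eigenvalues are $2^{-j}$, for $0\leq j\leq n$. The eigenspace for $1/2$ is spanned by the coordinate functions, so the projection $P_n$ onto it has rank $n$ and entries $n2^{-n}\langle\hat x,\hat y\rangle$.

Given a graph $G_n$ on $X_n$ and integers $1\leq r\leq\ell$, call $y\in X_n$ \emph{$(r,\ell)$-bad} if some simple path of length in $[r,\ell]$ joins $y$ to a point $y'$ with $|\langle\hat y,\hat y'\rangle|>2^{1-r}$.

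\begin{lemma}\label{LemmaRandom}
There are graphs $G_n$ on $X_n$, defined for all large $n$, with adjacency matrices $A_n$, such that
\begin{enumerate}
\item\label{R1} $\|n^{-2}A_n-T_n\|\to0$,
\item\label{R2} for all $r\leq\ell$, the proportion of $(r,\ell)$-bad points in $X_n$ tends to $0$, and
\item\label{R3} for each integer $1\leq d<n^2$, the graph $G_n$ has a subgraph of degree at most $14d$ whose adjacency matrix $A_{n,d}$ satisfies $\|n^{-2}A_n-d^{-1}A_{n,d}\|\leq24/\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join distinct $x,y\in X_n$ independently with probability $n^2T_n(x,y)$. This is at most $n^2(3/4)^n$, which is less than $1$ for large $n$. We have $\mathbb EA_n=n^2(T_n-(3/4)^n1)$. The matrix $A_n-\mathbb EA_n$ is a sum of independent centered self-adjoint contractions whose total variance has norm at most $n^2$. So the matrix Bernstein inequality (\cite[Theorem 1.4]{Tro12}) gives
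\[
\mathbb P\big(\|A_n-\mathbb EA_n\|>n^{7/4}\big)\leq2^{n+1}e^{-n^{3/2}/3}.
\]
By the Chernoff bound, the probability that some degree exceeds $2n^2$ is at most $2^ne^{-n^2/3}$. Both bounds are summable. Hence, almost surely, \eqref{R1} holds and $G_n$ has degree at most $2n^2$ for all large $n$.

The expected number of simple paths of length $j$ from $y$ to $y'$ is at most $n^{2j}T_n^j(y,y')$. If $y'$ is distributed according to $T_n^j(y,\cdot)$, the signs $y_iy_i'$ are independent with mean $2^{-j}$. By Hoeffding's inequality, the expected proportion of $(r,\ell)$-bad points is therefore at most $2\ell n^{2\ell}\exp(-4^{-r}n/2)$. This is summable in $n$, so \eqref{R2} holds almost surely. Fix graphs with all these properties.

For \eqref{R3}, apply Theorem \ref{ThmKLS} to the vectors $\delta_x+\delta_y$, indexed by the edges $\{x,y\}$ of $G_n$, and to Bernoulli variables of mean $d/n^2$. The sum of the corresponding rank one operators is $D_n+A_n$, where $D_n$ is the diagonal matrix of degrees, and it has norm at most $4n^2$. So $\sigma^2\leq8d$. We obtain a subgraph, with degree matrix $D_{n,d}$, such that
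\[
\|dn^{-2}(D_n+A_n)-(D_{n,d}+A_{n,d})\|\leq12\sqrt d.
\]
The diagonal part obeys the same bound. Hence the degrees of the subgraph are at most $2d+12\sqrt d\leq14d$, and $\|dn^{-2}A_n-A_{n,d}\|\leq24\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExample}]
Let $X=\bigsqcup_nX_n$ and $G=\bigsqcup_nG_n$, where $n$ ranges over the integers for which $G_n$ is defined. Give $X$ the coarse structure generated by the finite subsets of $X\times X$ and, for each $d$, the support of $\bigoplus_{n^2>d}A_{n,d}$. It is u.l.f., connected, and countably generated, and so it is metrizable (\cite[\S2.4]{Roe03}). Up to a finite set, every entourage is contained in a power of an entourage which consists of the diagonal and a bounded degree subgraph of $G$.

By Lemma \ref{LemmaRandom}\eqref{R1} and \eqref{R3}, $\bigoplus_nT_n\in\cstu(X)$. As $1/2$ is isolated in the spectrum of this operator, $P=\bigoplus_nP_n$ belongs to $\cstu(X)$. It is a ghost, since the entries of $P_n$ are bounded by $n2^{-n}$. Fix a nonprincipal ultrafilter $\mathcal U$ and define a state on $\cstu(X)$ by $\varphi(a)=\lim_{n\to\mathcal U}\tr(P_na)/n$. Then $\varphi(P)=1$.

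Let $K$ be the Kazhdan projection of an expander $(Z_i)_i$ in $X$, with entourage $F$. We show that $\varphi(a^*Ka)=0$ for all $a\in\cstu(X)$. By the Cauchy--Schwarz inequality, $\varphi$ then vanishes on the closed ideal generated by all such $K$, and the theorem follows.

The operators $a$ with $\varphi(a^*Ka)=0$ form a closed subspace. So we may assume that $a$ is a contraction, supported in an entourage, with at most one nonzero entry in each row and column. Choose $E$, consisting of the diagonal and a bounded degree subgraph of $G$, and $R\geq1$ such that $F\cup\supp(a)\subseteq E^R$ up to a finite set. Fix $r,m\geq1$ and let $\ell=\max\{r,(4m+2)R\}$. Let $n$ be so large that $X_n$ is not involved in the exceptional finite set and every $Z_i$ meeting $X_n$ has at least $m$ points. Since the graphs $Z_i$ are connected, each $Z_i$ meeting $X_n$ is contained in $X_n$.

In each such graph $Z_i$, take a maximal set of vertices at mutual distances greater than $2m$, and assign every vertex to a nearest point of this set. This partitions $Z_i$ into cells $Q$ of diameter at most $4m$, each with at least $m$ points. Write
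\[
a^*\sum_{x\in Q}\delta_x=\sum_{y\in Q'}f(y)\delta_y,\qquad v_Q=\sum_{y\in Q'}f(y)\hat y,
\]
where $0<|f(y)|\leq1$. The sets $Q'$ are disjoint subsets of $X_n$ with $|Q'|\leq|Q|$ and $Q'\times Q'\subseteq E^\ell$. By the formula for $P_n$ and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{\tr(P_na^*Ka)}{n}&=2^{-n}\sum_{Z_i\subseteq X_n}\frac1{|Z_i|}\Big\|\sum_{Q\subseteq Z_i}v_Q\Big\|^2\leq2^{-n}\sum_Q\frac{\|v_Q\|^2}{|Q|}\\
&\leq2^{-n}\sum_Q\sum_{y\in Q'}\frac1{|Q|}\sum_{y'\in Q'}|\langle\hat y,\hat y'\rangle|.
\end{align*}
The inner average is at most $1$. If $y'\in Q'\setminus E^r[y]$, then a shortest $E$-path from $y$ to $y'$ is a simple path in $G_n$ of length in $[r,\ell]$. So the inner average is at most $N_E^r/m+2^{1-r}$ unless $y$ is $(r,\ell)$-bad. By Lemma \ref{LemmaRandom}\eqref{R2},
\[
\varphi(a^*Ka)\leq N_E^r/m+2^{1-r}.
\]
Letting first $m\to\infty$ and then $r\to\infty$ completes the proof.
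\end{proof}

Our methods do not decide whether expanders also account for the $K$-theory of the ghost ideal.

\begin{question}
Let $X$ be a u.l.f.\ metric space which contains no expander. Does the inclusion of the compact operators into the ideal of ghosts in $\cstu(X)$ induce an isomorphism in $K$-theory?
\end{question}

\end{document}
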